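\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\HHH}{\overline{\mathrm{HHH}}}
\newcommand{\KR}{\overline{\mathrm{KR}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\RI}{\mathrm{RI}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cl}{\overline{\mathrm{cl}}}
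\newcommand{\slN}{\mathfrak{sl}_N}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Colored Khovanov--Rozansky homology of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the reduced triply graded homology of every two-bridge knot $K$ colored by every exterior power $\wedge^n$, and its reduced $\wedge^n$-colored $\slN$ homology for all $N\ge 2n$. Both have dimension $\det(K)^n$. For these knots and colors we prove the refined exponential growth conjecture and the homological form of the knots--quivers correspondence, and we show that the Poincar\'e polynomials satisfy a $q$-difference equation in $n$. After collapsing gradings, the colored homology is the $n$-th tensor power of knot Floer homology. It is also isomorphic to the cohomology of a space of unitary representations of the knot group.
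\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: how homology depends on the color}

Alishahi, Gorsky and Liu \cite{AGL} defined colored knot Floer homology as a limit of the link Floer homologies of cables. Their model was colored Khovanov--Rozansky homology, and they asked how the two theories are related. The Floer side is now well understood: they computed it for L-space knots, and Zhang \cite{Zhang} expressed it for every knot in terms of ordinary knot Floer homology.

Much less is known on the Khovanov--Rozansky side. To our knowledge, the only prime knots whose homology has been computed for an infinite family of colors are torus knots \cite{Conners,HM,Wang,Xu}. The figure-eight knot is not covered by these results.

There are, however, precise predictions. Let $\HHH_{\wedge^n}(K)$ be the reduced $\wedge^n$-colored triply graded homology of a knot $K$ over $\C$ \cite{MSV,WW,Wedrich}, and let $P_n(K;a,q,t)$ be its Poincar\'e polynomial. The \emph{refined exponential growth conjecture} \cite{GS,FGSS,GGS} asserts that
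\begin{equation}\label{eq: growth}
P_n(K;a,1,t)=P_1(K;a,1,t)^n
\end{equation}
for a class of knots that includes all torus knots and all two-bridge knots. Wedrich \cite{Wedrich} proved the inequality $\dim\HHH_{\wedge^n}(K)\ge(\dim\HHH(K))^n$ for all knots. The \emph{knots--quivers correspondence} \cite{KRSS} predicts more: all the polynomials $P_n$ should be determined by $P_1$ and one quadratic form. Sto\v si\'c and Wedrich \cite{SW} proved this for two-bridge knots at the level of Euler characteristics.

In this paper we prove both predictions for all two-bridge knots.

\subsection{Colored homology of two-bridge knots}

We write $\KR_{N,\wedge^n}(K)$ for reduced colored $\slN$ homology, and $\qb{n}{d}$ for the Gaussian multinomial coefficient in the variable $q^2$.

\begin{theorem}\label{thm: main}
Let $K$ be a two-bridge knot, $n\ge1$ and $N\ge2n$. Then
\[
\dim\HHH_{\wedge^n}(K)=\dim\KR_{N,\wedge^n}(K)=\det(K)^n,
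\]
and the Poincar\'e polynomial of $\KR_{N,\wedge^n}(K)$ is $P_n(K;q^N,q,t)$.
\end{theorem}

The proof determines all three gradings. Theorem \ref{thm: formula} gives $P_n(K)$ in terms of a product of explicit triangular matrices of size $n+1$, read off from a continued fraction for $K$. From this formula we deduce the following.

\begin{theorem}\label{thm: quiver}
Let $K$ be a two-bridge knot of determinant $p$. There are Laurent monomials $x_1,\ldots,x_p$ in $a,q,t$ and an integral quadratic form $Q$ on $\Z^p$ such that, for every $n$,
\begin{equation}\label{eq: quiver}
P_n(K;a,q,t)=\sum_{d_1+\cdots+d_p=n}\qb{n}{d_1,\ldots,d_p}\,q^{Q(d)}\,x_1^{d_1}\cdots x_p^{d_p}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor: growth}
Let $K$ be a two-bridge knot.

a) Equation \eqref{eq: growth} holds for all $n$.

b) The sequence $P_n(K)$ satisfies a nontrivial linear recurrence with coefficients in $\Z[a,t,q,q^n]$.
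\end{corollary}

Part (a) is \eqref{eq: quiver} at $q=1$. Part (b) holds because \eqref{eq: quiver} is a proper $q$-hypergeometric multisum \cite{WZ}. Such a recurrence, the ``quantum super-$A$-polynomial'', was conjectured by Fuji, Gukov and Su\l kowski \cite{FGS}.

\subsection{Examples}

The simplest hyperbolic example is the following.

\begin{theorem}\label{thm: figure eight}
For the figure-eight knot,
\[
P_n(4_1)=\sum_{k=0}^n\qb{n}{k}(at)^{-2k}q^{2k(k-1)}\prod_{i=0}^{k-1}\bigl(1+ta^2q^{-2n-2i}\bigr)\bigl(1+t^3a^2q^{2-2i}\bigr).
\]
\end{theorem}

Formulas of this shape were predicted in \cite{IMMM,FGS}. See \cite{GGS} for the different homological gradings used in that literature.

\subsection{Geometric interpretation}

Fix a meridian $\mu$ of $K$. Let $\mathcal R_{N,n}(K)$ be the space of homomorphisms $\pi_1(S^3\setminus K)\to U(N)$ that send $\mu$ to $\mathrm{diag}(-I_n,I_{N-n})$. Wang \cite{Wang} identified the colored $\slN$ homology of the trefoil and the Hopf link with the cohomology of representation spaces. For reduced homology over $\C$, we extend this to all two-bridge knots.

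\begin{theorem}\label{thm: representations}
If $K$ is a two-bridge knot and $N\ge2n$, then $\KR_{N,\wedge^n}(K)$ and $H^*(\mathcal R_{N,n}(K);\C)$ are isomorphic as ungraded vector spaces.
\end{theorem}

\subsection{Comparison with knot Floer homology}

For a two-bridge knot, both $\HHH(K)$ and $\HFK(K)$ are thin \cite{Ras2bridge,RasDiff,OS}. Hence $P_1(K;t^{-1},q,t)$ is the Poincar\'e polynomial of $\HFK(K)$, as predicted in \cite{DGR}. Corollary \ref{cor: growth}(a) now gives the following.

\begin{corollary}
For a two-bridge knot $K$ there is an isomorphism
\[
\HHH_{\wedge^n}(K)\cong\HFK(K;\C)^{\otimes n}
\]
which takes the grading $\deg_t-\deg_a$ to the Maslov grading.
\end{corollary}

This isomorphism is not canonical, and we do not construct the spectral sequence to colored knot Floer homology proposed in \cite{AGL}. Also, all our results concern exterior powers. The symmetric powers considered in \cite{AGL} are expected to be related to them by a regrading \cite{GGS,Conners}, which we neither use nor prove.

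\subsection{Outline of the proof}

By Wedrich's lower bound, it suffices to find a spectral sequence converging to the homology whose first page is as small as possible. The complex of a rational tangle has a small model made of $n+1$ basic webs \cite{WedrichTangles}. But the reduced homology of a closed basic web grows with $N$, so this model alone gives no useful bound.

We make two changes. First, we reduce at a second marked point, using a Koszul complex. For a knot this only multiplies the dimension by $2^n$, while for a basic web it makes the dimension independent of $N$. Second, we keep one crossing of the knot unresolved and regard it as a part of the closure. With these choices the $k$-th basic web contributes exactly $2^n\binom nk$. It occurs $u^kv^{n-k}$ times, where $u+v=\det(K)$. The total is $2^n\det(K)^n$, which matches the lower bound. So the spectral sequence degenerates, and we never need to compute its differentials.

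\subsection{Relation to other works}

\begin{itemize}
\item[(1)] The case $n=1$ of Theorem \ref{thm: main} is due to Rasmussen \cite{Ras2bridge,RasDiff}. Our second reduction is a colored version of the totally reduced homology in those papers, and of pointed Khovanov homology \cite{BLS}.
\item[(2)] We rely on two papers of Wedrich: \cite{WedrichTangles} for the twist rules, and \cite{Wedrich} for the lower bound and the large $N$ limit. The new step is the matching upper bound in Section \ref{sec: doubly reduced}.
\item[(3)] Section \ref{sec: quiver} follows the strategy of Sto\v si\'c and Wedrich \cite{SW}, who treat $t=-1$. We verify that the required identities hold for arbitrary $t$.
\item[(4)] Colored triply graded homology of torus knots was computed by Hogancamp and Mellit \cite{HM} and by Conners \cite{Conners}. See also the recent work of Xu \cite{Xu} on two-strand torus knots.
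\end{itemize}

\section{Background}

\subsection{Notation}

The variable $t$ records the homological degree, and differentials lower it by one. The variable $q$ records the quantum degree. Monomials also denote grading shifts. In $\slN$ homology we put $a=q^N$, and we always assume $N\ge2n$. Our conventions are those of \cite{DGR}, so the positive trefoil has $P_1=a^2q^{-2}+a^2q^2t^2+a^4t^3$. Other sources differ by mirroring and by inverting variables.

Define
\[
\pi_k=\prod_{i=1}^k(1+tq^{2i}),\qquad A_k=\prod_{i=0}^{k-1}(1+ta^2q^{-2n-2i}),\qquad z=aq^{-2n}.
\]
We will use the $q$-binomial theorem and one of its special cases:
\begin{equation}\label{eq: binomial}
\sum_m\qb{s}{m}y^mq^{m(m-1)}=\prod_{i=0}^{s-1}(1+yq^{2i}),\qquad
\sum_m\qb{s}{m}t^mq^{m^2+m+2km}=\frac{\pi_{k+s}}{\pi_k}.
\end{equation}

\subsection{Webs and crossings}

We work with the category of $\mathfrak{gl}_N$ webs and foams over $\C$; see \cite{QR,RW,ETW}, and \cite{Wu} for the version with matrix factorizations. A diagram $D$ of a tangled web determines a bounded complex $\br D$ of crossingless webs, compatibly with planar gluing.

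For two upward strands, $E^{(k)}$ is the rung that moves color $k$ from the right strand to the left one, and $F^{(k)}$ is the opposite rung. Products are read from right to left, and diagrams from bottom to top. The positive crossing of colors $b,c$ is assigned the Rickard complex $C_{b,c}$, with terms $(tq)^{-i}F^{(b-i)}E^{(c-i)}$ for $0\le i\le\min(b,c)$. The negative crossing is assigned its inverse. We use the following standard facts from the references above; see also \cite{HRW,Wedrich}.

\begin{itemize}
\item[(W1)] A point on an edge of color $m$ carries an alphabet $\XX$ of $m$ variables of degree $q^2$, and $\Sym(\XX)$ acts on $\br D$ by chain maps. All these actions commute. At a vertex, the alphabet of the thick edge is the union of the other two, written $\XX'+\XX''$. The actions on the two sides of a crossing along the same strand are homotopic. The action at a boundary point commutes with all morphisms.
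\item[(W2)] Merges and splits are associative. The second and third Reidemeister moves, and sliding a vertex through a crossing, induce homotopy equivalences without shifts.
\item[(W3)] We have $\mathrm{merge}\circ C_{b,c}\simeq q^{bc}\,\mathrm{merge}$. Closing the right strand of $C_{m,m}$ gives a single strand shifted by $(tq)^{-m}q^{-m(N-m)}$.
\item[(W4)] Consider a circle of color $m$ which splits into parallel edges of colors $m_1,\ldots,m_r$ and merges back. Its state space is the cohomology of the variety of flags in $\C^N$ with steps $m_1,\ldots,m_r,N-m$, graded symmetrically about zero. The alphabets act as Chern roots of the tautological subquotients.
\end{itemize}

In a diagram of a knot or tangle colored by $n$, we shift the complex of each crossing so that its lowest term lies in degree $t^0q^0$. In particular, the positive crossing becomes $\sigma=(tq)^nC_{n,n}$. If a knot diagram has $e_+$ positive and $e_-$ negative crossings, the knot invariant is obtained by a further shift by
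\begin{equation}\label{eq: normalization}
(aq^{-n})^{n(e_+-e_-)}(tq)^{-ne_-}.
\end{equation}

\subsection{Reduced homology}

Let $D$ be a closed diagram with a marked point of color $n$ and alphabet $\XX$. The complex of state spaces of $D$ is free over $H^*(\Gr(n,N))$. Its \emph{reduction at $\XX$} is obtained by applying $q^{n(N-n)}(-)\otimes_{\Sym(\XX)}\C$, where the elementary symmetric polynomials $e_i(\XX)$, $i\ge1$, act on $\C$ by zero. For a knot diagram, the homology of the reduction, shifted by \eqref{eq: normalization}, is $\KR_{N,\wedge^n}(K)$. The mirror knot has the dual homology.

\begin{theorem}[\cite{Wedrich}]\label{thm: Wedrich}
Let $K$ be any knot.

a) If $N=\sum N_i$ and $n=\sum n_i$ with $0\le n_i\le N_i$, there is a spectral sequence from $\KR_{N,\wedge^n}(K)$ to $\bigotimes_i\KR_{N_i,\wedge^{n_i}}(K)$.

b) The space $\HHH_{\wedge^n}(K)$ is finite-dimensional. For $N\gg0$ the Poincar\'e polynomial of $\KR_{N,\wedge^n}(K)$ is $P_n(K;q^N,q,t)$.
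\end{theorem}

Apply part (a) with $n$ pairs $(N_i,n_i)=(2,1)$ and one pair $(N-2n,0)$. Reduced Khovanov homology has dimension at least $\det(K)$, as one sees by evaluating the Jones polynomial at $-1$. Therefore
\begin{equation}\label{eq: lower bound}
\dim\KR_{N,\wedge^n}(K)\ge\det(K)^n.
\end{equation}

\subsection{Rational tangles}\label{sec: tangles}

We consider diagrams in a square with four endpoints NW, NE, SW, SE of color $n$, where SW is incoming. A diagram has type $\UP$, $\OP$ or $\RI$ if the other incoming endpoint is SE, NE or NW, respectively. For $0\le k\le n$ the \emph{basic webs} are as follows.
\begin{itemize}
\item $\UP_k$ is the ladder $F^{(k)}E^{(k)}$.
\item $\OP_k$ is a square with horizontal sides of color $k$ and vertical sides of color $n-k$, all directed away from the two incoming corners.
\item $\RI_k$ is the reflection of $\UP_{n-k}$ in the SW--NE diagonal.
\end{itemize}

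Let $T$ be the operation of adding a crossing on top, and $R$ the operation of adding one on the right. In both cases the added crossing agrees with $\sigma$ as an unoriented diagram. We write $C\sim\sum c_kW_k$ if $C$ is homotopy equivalent to a complex whose underlying graded object is $\bigoplus c_kW_k$.

\begin{proposition}[\cite{WedrichTangles}]\label{prop: twist rules}
For a basic web $W_k$ we have
\begin{align}
\br{TW_k}&\sim\sum_{h\ge k}(tq)^h\,q^{k^2}\,\alpha^k\beta^h\qb{h}{k}\,W'_h,\label{eq: T}\\
\br{RW_k}&\sim\sum_{h\le k}(tq)^h\,q^{-(n-k)^2-2(k-h)(n-k)}\,\alpha^{k-n}\beta^{h-n}\qb{n-h}{k-h}\,W'_h,\label{eq: R}
\end{align}
where the types $W\to W'$ and the monomials $\alpha,\beta$ are given by the table
\[
\begin{array}{c|ccc}
(\alpha,\beta)&(1,1)&(z,1)&(1,z)\\ \hline
T&\UP\to\UP&\OP\to\RI&\RI\to\OP\\
R&\RI\to\RI&\OP\to\UP&\UP\to\OP
\end{array}
\]
\end{proposition}

\begin{remark}\label{rem: symmetry}
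These are the twist rules of \cite{WedrichTangles} for equal colors, written in our normalization; compare \cite{SW}. We recall where they come from. Regard a downward strand of color $n$ as an upward strand of color $N-n$. Then $W_k$ is a ladder with lower rung $k$ and upper rung $s$, where $s=k$ in types $\UP,\OP$ and $s=N-2n+k$ in type $\RI$. The crossing and the upper rung combine to a shifted Rickard complex \cite{HRW}, whose consecutive shifts differ by $tq^{s+1}$. Merging its lower rungs with the rung $k$ produces the binomial coefficient in \eqref{eq: T}.

Reflection in the SW--NE diagonal exchanges $T$ with $R$ and $\UP$ with $\RI$, replaces $k$ by $n-k$, and inverts $a,q,t$. It takes \eqref{eq: T} to \eqref{eq: R} up to the factor $(tq)^n$.
\end{remark}

Assign the pair $(u,v)=(0,1)$ to the tangle made of two vertical strands, and let
\[
T(u,v)=(u+v,v),\qquad R(u,v)=(u,u+v).
\]
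By the Euclidean algorithm, every coprime pair with $u\ge0$ and $v\ge1$ arises from a word in $T$ and $R$. We denote the resulting rational tangle by $\tau_{u,v}$. If $u$ is even, then $\tau_{u,v}$ joins SW to NW, so it has type $\UP$ or $\OP$. If $v$ is even, it joins SW to SE, so it has type $\RI$ or $\OP$.

An orientation of $\tau_{u,v}$ with SW incoming orients all the intermediate tangles. Start with $c_k=\delta_{k,0}$ and apply \eqref{eq: T} and \eqref{eq: R} linearly, letter by letter. This defines Laurent polynomials $c_k(\tau_{u,v})$ in $a,q,t$ with nonnegative coefficients, independent of $N$.

\begin{lemma}\label{lem: expansion}
If $\tau_{u,v}$ has type $W$, then $\br{\tau_{u,v}}\sim\sum_kc_k(\tau_{u,v})W_k$. At $a=q=t=1$ we have $c_k(\tau_{u,v})=u^kv^{n-k}$.
\end{lemma}

\begin{proof}
Adding a crossing to a complex of basic webs gives an iterated cone of the complexes in Proposition \ref{prop: twist rules}. Each term of an iterated cone can be replaced by a homotopy equivalent complex, which proves the first claim by induction. The second follows from
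\[
\sum_k\binom hku^kv^{n-k}=(u+v)^hv^{n-h},\qquad\sum_k\binom{n-h}{k-h}u^kv^{n-k}=u^h(u+v)^{n-h}.\qedhere
\]
\end{proof}

Suppose that $u$ is even, and orient both strands of $\tau_{u,v}$ upwards. Let $K_{u,v}$ be the braid-like closure of $\sigma\circ\tau_{u,v}$. This is the two-bridge knot with fraction $p/v$, where $p=u+v$ is its determinant. The fractions $p/v$ and $p/(p-v)$ give mirror knots, and one of $v$, $p-v$ is odd. So every two-bridge knot is some $K_{u,v}$ or its mirror.

\section{Doubly reduced homology}\label{sec: doubly reduced}

\subsection{Koszul complexes}

Let $f=(f_1,\ldots,f_r)$ be commuting chain endomorphisms of a complex $C$, where $f_i$ has degree $q^{m_i}$. The Koszul complex $\Kos(f;C)$ is $C\otimes\wedge[\theta_1,\ldots,\theta_r]$, with $\theta_i$ of degree $tq^{m_i}$ and differential $d+\delta_f$, where $\delta_f=\sum f_i\,\partial/\partial\theta_i$.

In general, replacing the $f_i$ by homotopic maps can change the homology of $\Kos(f;C)$. The following form of the standard uniqueness of convolutions will be enough for us.

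\begin{lemma}\label{lem: Koszul}
Suppose that the complex $\End(C)$ has no homology in positive homological degrees. Let $f$ and $g$ be two commuting tuples such that $f_i$ is homotopic to $g_i$ for all $i$. Then $\Kos(f;C)\cong\Kos(g;C)$.
\end{lemma}

\begin{proof}
We construct a chain map $\varphi=\sum_{s\ge0}\varphi_s$ of degree zero, where $\varphi_0=\mathrm{id}$ and $\varphi_s$ lowers the exterior degree by $s$. Such a map is invertible. The matrix entries of $\varphi_s$ have homological degree $s$ in $\End(C)$, and the equations to be solved are
\[
[d,\varphi_{s+1}]=\varphi_s\delta_f-\delta_g\varphi_s.
\]
For $s=0$ we use the given homotopies. For $s\ge1$, the supercommutator of $d$ with the right hand side equals
\[
(\varphi_{s-1}\delta_f-\delta_g\varphi_{s-1})\delta_f+\delta_g(\varphi_{s-1}\delta_f-\delta_g\varphi_{s-1})=0.
\]
So the entries of the right hand side are cycles of degree $s>0$. They are boundaries by assumption, and $\varphi_{s+1}$ exists.
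\end{proof}

The assumption holds if $C$ is homotopy equivalent to a shift of a single web. It is preserved by $T$ and $R$, since these are invertible by the second Reidemeister move. Hence it holds for $C=\br{\tau_{u,v}}$.

\subsection{The second reduction}

Let $C$ be a complex of webs of type $\UP$. Denote the alphabets at NW and SW by $\XX$ and $\XX'$, and write $e(\XX)=(e_1(\XX),\ldots,e_n(\XX))$.

\begin{definition}
Let $\cl(C)$ be the reduction at $\XX$ of the braid-like closure of $\sigma\circ C$. The \emph{doubly reduced complex} of $C$ is
\[
\Phi(C)=\cl\bigl(\Kos(e(\XX');C)\bigr).
\]
We denote the Poincar\'e polynomial of its homology by $\phi(C)$.
\end{definition}

By (W1), the actions of $\XX$ and $\XX'$ commute with all morphisms. Therefore $\cl$ and $\Phi$ are functors that preserve homotopies, shifts and cones. In particular, if $C\sim\sum c_k\UP_k$, the homological filtration of $C$ gives a spectral sequence which shows that
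\begin{equation}\label{eq: upper bound}
\phi(C)\le\sum_kc_k\,\phi(\UP_k)
\end{equation}
coefficient by coefficient.

\begin{lemma}\label{lem: knot}
If $u$ is even and $C=\br{\tau_{u,v}}$, then $\Phi(C)\cong\pi_n\cdot\cl(C)$.
\end{lemma}

\begin{proof}
The endpoints NW and SW lie on the same strand of $\tau_{u,v}$. By (W1), $e_i(\XX')$ is homotopic to $e_i(\XX)$ on $C$. Lemma \ref{lem: Koszul} gives $\Kos(e(\XX');C)\cong\Kos(e(\XX);C)$. After we apply $\cl$, each $e_i(\XX)$ acts by zero. What remains is the tensor product of $\cl(C)$ with an exterior algebra whose Poincar\'e polynomial is $\pi_n$.
\end{proof}

\subsection{Basic webs}

The main computation is the following.

\begin{proposition}\label{prop: basic}
For $0\le k\le n$ we have
\[
\phi(\UP_k)=q^{-n(N-n)}\,t^kq^{2k^2+k}\qb{n}{k}A_k\,\frac{\pi_n}{\pi_k}.
\]
In particular, the homology of $\Phi(\UP_k)$ has dimension $2^n\binom nk$.
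\end{proposition}

\begin{proof}
Put $m=n-k$. We first remove all crossings from the diagram, and then compute the Koszul homology.

\textbf{Step 1: sliding the vertices.} The closure of $\sigma F^{(k)}E^{(k)}$ is the same diagram as the closure of $E^{(k)}\sigma F^{(k)}$, whose left and right strands have colors $n+k$ and $m$. From bottom to top, it looks as follows.
\begin{itemize}
\item The edge of color $n+k$ splits into an edge of color $n$, which carries $\XX$, and an edge of color $k$.
\item This edge of color $k$ merges with the right strand.
\item The two edges of color $n$ cross.
\item The edge now on the right splits into edges of colors $k$ and $m$.
\item The edge now on the left, which carries $\XX'$, merges with the new edge of color $k$.
\end{itemize}
Slide the merge that lies just below the crossing up through it, and slide the split that lies just above it down. We obtain the positive braid $s_2s_1s_3s_2$ on four strands of colors $k,m,k,m$. The crossing $s_3$ involves the two strands of color $m$. As the rightmost strand is closed, (W3) removes this crossing, with a shift by $(tq)^{-m}q^{-m(N-m)}$.

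The result is the closure of $M\circ\Delta\circ S$. Here $S$ splits the edge of color $n+k$ into three edges of colors $k,m,k$, the braid $\Delta=s_2s_1s_2$ is the half twist, and $M$ merges the three edges. Call the alphabets just above $S$, from left to right, $\bB,\bM,\bA$. Then $\XX=\bB+\bM$, and $\XX'$ is the union of the two left alphabets just below $M$.

All these moves take place away from the two marked points. So the homotopy equivalences commute strictly with the actions of $\XX$ and $\XX'$, and they pass to the doubly reduced complexes.

\textbf{Step 2: removing the half twist.} By associativity and (W3),
\begin{equation}\label{eq: untwist}
\br{M\circ\Delta}\simeq q^{k^2+2km}M.
\end{equation}
In particular, Lemma \ref{lem: Koszul} applies to $\br{M\circ\Delta}$. The braid $\Delta$ reverses the order of the strands, so on this complex $e_i(\XX')$ is homotopic to $e_i(\bA+\bM)$. We may therefore replace $e(\XX')$ by $e(\bA+\bM)$ in the Koszul complex. This replacement and the equivalence \eqref{eq: untwist} both commute with the boundary alphabets $\bB,\bM,\bA$.

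We are left with the closure of $M\circ S$, whose state space is given by (W4). Reducing at $\XX$ gives the cohomology of the fiber of this flag variety over a point of $\Gr(n,N)$, namely
\[
q^{-km-k(N-n-k)}H,\qquad H=H^*(\Gr(k,n))\otimes H^*(\Gr(k,N-n)).
\]
Here $H$ has its usual grading, and $\bB$ and $\bA$ are the Chern roots of the tautological bundles on the two factors. Including the shift $\sigma=(tq)^nC_{n,n}$, the total shift is
\[
(tq)^{n-m}\,q^{-m(N-m)}\,q^{k^2+2km}\,q^{-km-k(N-n-k)}=q^{-n(N-n)}\,t^kq^{2k^2+k}.
\]
Up to this shift, $\Phi(\UP_k)\simeq\Kos(e(\bA+\bM);H)$.

\textbf{Step 3: the Koszul homology.} Put $\eta_s=e_s(\bA)-e_s(\bB)$ for $1\le s\le k$. Since $e_i(\bB+\bM)=0$ in $H$ for $i\ge1$, we have
\[
e_i(\bA+\bM)=\sum_{s=1}^{\min(i,k)}\eta_s\,e_{i-s}(\bM).
\]
A homogeneous unitriangular change of the generators $\theta_i$ thus replaces $e(\bA+\bM)$ by $(\eta_1,\ldots,\eta_k,0,\ldots,0)$. The last $n-k$ generators contribute the factor $\pi_n/\pi_k$.

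Let $\mathcal S$ be the ring of symmetric polynomials in $k$ variables. The $\eta_s$ form a regular sequence in $\mathcal S\otimes\mathcal S$ which cuts out the diagonal. Hence
\[
H_*\bigl(\Kos(\eta;H)\bigr)=\mathrm{Tor}^{\mathcal S}_*\bigl(H^*(\Gr(k,n)),H^*(\Gr(k,N-n))\bigr).
\]
The second module is the quotient of $\mathcal S$ by the regular sequence of complete symmetric polynomials $h_{N-n-k+1},\ldots,h_{N-n}$. In the first module $h_i=0$ for all $i>n-k$. Since $N\ge2n$, the whole sequence acts on the first module by zero. So the Tor is the tensor product of $H^*(\Gr(k,n))$ with an exterior algebra on generators of degrees $tq^{2(N-n-i)}$, $0\le i<k$. Its Poincar\'e polynomial is $\qb{n}{k}A_k$.
\end{proof}

\subsection{The Poincar\'e polynomial}

\begin{theorem}\label{thm: formula}
Let $u$ be even, and suppose that $\tau_{u,v}$ has $e_+$ positive and $e_-$ negative crossings. Then
\begin{equation}\label{eq: formula}
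P_n(K_{u,v})=(aq^{-n})^{n(e_+-e_-)}(tq)^{-ne_-}\sum_{k=0}^nt^kq^{2k^2+k}\qb{n}{k}A_k\,\frac{c_k(\tau_{u,v})}{\pi_k}.
\end{equation}
For every $N\ge2n$, setting $a=q^N$ gives the Poincar\'e polynomial of $\KR_{N,\wedge^n}(K_{u,v})$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm: formula} and \ref{thm: main}]
Fix $N\ge2n$, and put $K=K_{u,v}$ and $C=\br{\tau_{u,v}}$. We evaluate both sides of \eqref{eq: upper bound} at $q=t=1$. By Lemma \ref{lem: knot} and \eqref{eq: lower bound}, the left hand side equals
\[
2^n\dim\KR_{N,\wedge^n}(K)\ge2^n(u+v)^n.
\]
By Lemma \ref{lem: expansion} and Proposition \ref{prop: basic}, the right hand side equals
\[
2^n\sum_k\binom nku^kv^{n-k}=2^n(u+v)^n.
\]
Thus $\dim\KR_{N,\wedge^n}(K)=\det(K)^n$, and \eqref{eq: upper bound} is an equality of polynomials.

Divide this equality by $\pi_n$ and apply the shift \eqref{eq: normalization}. The closing crossing $\sigma$ contributes $q^{n(N-n)}$ to that shift, which cancels the first factor in Proposition \ref{prop: basic}. We obtain the right hand side of \eqref{eq: formula} at $a=q^N$. This holds for all large $N$, so Theorem \ref{thm: Wedrich}(b) gives \eqref{eq: formula} and the dimension of $\HHH_{\wedge^n}(K)$. Theorem \ref{thm: main} for the mirror of $K$ follows by duality.
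\end{proof}

\section{Quiver structure of colored homology}\label{sec: quiver}

In this section we cancel the denominators in \eqref{eq: formula} and prove Theorem \ref{thm: quiver}. The color $n$ is now a variable.

\subsection{Quiver sums}

A \emph{Gaussian} in variables $d_1,\ldots,d_r$ is a function $x_1^{d_1}\cdots x_r^{d_r}q^{Q(d)}$, where the $x_i$ are Laurent monomials in $a,q,t$ and $Q$ is an integral quadratic form. We write $\gamma$ for a Gaussian, which may change from line to line. For example, $z^k$ is a Gaussian in $k$ and $n-k$.

\begin{definition}
A function $G$ of nonnegative integers $k_1,\ldots,k_r$ is a \emph{quiver sum of size} $(u_1,\ldots,u_r)$ if
\[
G(k_1,\ldots,k_r)=\sum\qb{k_1}{d^1}\cdots\qb{k_r}{d^r}\,\gamma(d^1,\ldots,d^r),
\]
where each $d^i$ runs over the vectors in $\Z_{\ge0}^{u_i}$ whose entries add up to $k_i$.
\end{definition}

\begin{lemma}\label{lem: operations}
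Let $G$ be a quiver sum of size $(u_1,u_2,\ldots)$. The following are quiver sums as well.

a) The product $\gamma G$, of the same size.

b) The function $G(k'+k'',k_2,\ldots)$ of $k',k'',k_2,\ldots$, of size $(u_1,u_1,u_2,\ldots)$.

c) The function $\sum_{k_1+k_2=k}\qb{k}{k_1}G(k_1,k_2,\ldots)$ of $k,k_3,\ldots$, of size $(u_1+u_2,u_3,\ldots)$.

d) The product $G\cdot\prod_{i=0}^{k_1-1}(1+xq^{\ell+2i})$, of size $(2u_1,u_2,\ldots)$. Here $x$ is a monomial and $\ell$ is an integral linear form in $k_1,\ldots,k_r$.
\end{lemma}

\begin{proof}
Parts (a) and (c) are immediate. Part (b) follows from the $q$-Vandermonde identity
\[
\qb{k'+k''}{d}=\sum_{d'+d''=d}q^{2\sum_{i<j}d''_id'_j}\qb{k'}{d'}\qb{k''}{d''}.
\]
For (d), expand the product by \eqref{eq: binomial} and apply (b), (a) and (c) in turn.
\end{proof}

Inverting $a,q,t$ multiplies both $\qb{k}{d}$ and $\pi_k$ by Gaussians. In particular, it preserves quiver sums and their sizes.

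\subsection{Cancelling the denominators}

\begin{lemma}\label{lem: factor}
Let $\tau_{u,v}$ be oriented with SW incoming, and let $c_k=c_k(\tau_{u,v})$.

a) If $u$ is even, then $c_k=\pi_k\,G(k,n-k)$ for a quiver sum $G$ of size $(u/2,v)$.

b) If $v$ is even, then $c_k=\pi_{n-k}\,G(k,n-k)$ for a quiver sum $G$ of size $(u,v/2)$.
\end{lemma}

\begin{proof}
We use induction on the word in $T$ and $R$. Part (a) holds for $(u,v)=(0,1)$. If $u$ is even, the next pair with an even entry is reached by $R$, by $T$ twice, or by $T$ followed by $R$. By the symmetry in Remark \ref{rem: symmetry}, it is enough to treat these three steps. So assume that $c_k=\pi_kG(k,n-k)$, and denote the new coefficients by $c'_l$.

The tangle has type $\UP$ or $\OP$. Hence a first letter $T$ has $\beta=1$ and produces type $\UP$ or $\RI$. The letter after it then has $\alpha=1$. In Cases 2 and 3, therefore, no power of $z$ depends on the intermediate index $h$.

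\textbf{Case 1: $R$.} By \eqref{eq: R},
\[
c'_l=\pi_l\sum_{m+s=n-l}\gamma\,\qb{n-l}{m}\frac{\pi_{l+m}}{\pi_l}\,G(l+m,s).
\]
By Lemma \ref{lem: operations}, the summand without the binomial coefficient is a quiver sum of size $(u/2,u,v)$ in $(l,m,s)$. The sum thus has size $(u/2,u+v)$, as required.

\textbf{Case 2: $T$ twice.} The terms that depend on $h$ add up to
\[
\sum_ht^hq^{h^2+h}\qb{l}{h}\qb{h}{k}=t^kq^{k^2+k}\qb{l}{k}\frac{\pi_l}{\pi_k}
\]
by \eqref{eq: binomial}. Hence $c'_l=\pi_l\sum_k\gamma\,\qb{l}{k}G(k,n-k)$. This sum has size $(u/2+v,v)$, as required for the pair $(u+2v,v)$.

\textbf{Case 3: $T$ followed by $R$.} The terms that depend on $h$ add up to
\[
\sum_h(tq)^hq^{-(n-h)^2-2(h-l)(n-h)}\qb{n-l}{h-l}\qb{h}{k}.
\]
Substitute
\[
\qb{h}{k}=\sum_{i+j=k}q^{2j(l-i)}\qb{l}{i}\qb{h-l}{j},
\]
and put $m=h-l-j$ and $s=n-l-j$. Then $\qb{n-l}{h-l}\qb{h-l}{j}=\qb{n-l}{j}\qb{s}{m}$. The monomial factor depends on $m$ only through $t^mq^{m^2+m+2jm}$. By \eqref{eq: binomial}, the sum over $m$ is $\pi_{n-l}/\pi_j$. We get
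\[
c'_l=\pi_{n-l}\sum_{i+r=l}\ \sum_{j+s=n-l}\gamma\,\qb{l}{i}\qb{n-l}{j}\frac{\pi_{i+j}}{\pi_j}\,G(i+j,r+s).
\]
The summand without the two binomial coefficients has size $(u,v,u/2,v)$ in $(i,r,j,s)$. So the sum has size $(u+v,u/2+v)$. This is statement (b) for the pair $(u+v,u+2v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: quiver}]
By duality we may assume $K=K_{u,v}$. By Lemma \ref{lem: factor}(a), $c_k/\pi_k$ is a quiver sum of size $(u/2,v)$ in $(k,n-k)$. Since
\[
A_k=\prod_{i=0}^{k-1}\bigl(1+ta^2q^2\cdot q^{-2n-2k+2i}\bigr),
\]
Lemma \ref{lem: operations}(d) shows that $A_kc_k/\pi_k$ has size $(u,v)$. All the monomial factors in \eqref{eq: formula} are Gaussians. By parts (a) and (c) of that lemma, $P_n(K)$ is a quiver sum in $n$ of size $u+v=p$.
\end{proof}

\section{Examples: the trefoil and the figure-eight knot}

\subsection{The trefoil}

The tangle $\tau_{2,1}$ is obtained from $\UP_0$ by applying $T$ twice. By \eqref{eq: T} and \eqref{eq: binomial}, $c_k=(tq)^k\pi_k$. We have $e_+=2$ and $e_-=0$, so
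\[
P_n(3_1)=a^{2n}q^{-2n^2}\sum_{k=0}^nt^{2k}q^{2k(k+1)}\qb{n}{k}\prod_{i=0}^{k-1}\bigl(1+ta^2q^{-2n-2i}\bigr).
\]

\subsection{The figure-eight knot}

\begin{proof}[Proof of Theorem \ref{thm: figure eight}]
The figure-eight knot is $K_{2,3}$. The tangle $\tau_{2,3}$ is obtained from $\OP_0$ by applying $T$ twice and then $R$, and it has $e_+=1$ and $e_-=2$. After the first two letters, the coefficient of $\OP_h$ is $(tqz)^h\pi_h$. Therefore
\[
c_j=\sum_{h\ge j}(tq)^{h+j}z^{2h-n}q^{-(n-h)^2-2(h-j)(n-h)}\qb{n-j}{h-j}\pi_h.
\]
Insert this in \eqref{eq: formula}, and expand $\pi_h/\pi_j$ by \eqref{eq: binomial} with summation index $m$. In the variables $k=n-m$ and $d=h-j-m$ we obtain
\begin{multline*}
P_n(4_1)=\sum_k\qb{n}{k}(at)^{-2k}q^{2k(k-1)}\sum_j\qb{k}{j}(t^3a^2)^jq^{j^2+3j-2jk}A_j\\
\times\sum_d\qb{k-j}{d}(ta^2)^dq^{d^2+d-2d(n+k)}.
\end{multline*}
By \eqref{eq: binomial}, the sum over $d$ equals $A_k/A_j$. The sum over $j$ then equals $A_k\prod_{i=0}^{k-1}(1+t^3a^2q^{2-2i})$.
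\end{proof}

For $n=1$ we recover the known polynomial $a^{-2}t^{-2}+q^{-2}t^{-1}+1+q^2t+a^2t^2$.

\section{Application: representation spaces}

\begin{proof}[Proof of Theorem \ref{thm: representations}]
Let $\det(K)=p=2r+1$. Every point of $\mathcal R_{N,n}(K)$ factors through the quotient of the knot group by $\mu^2$. For a two-bridge knot this quotient is the dihedral group of order $2p$. It has two characters and $r$ irreducible representations of dimension two, and $\mu$ has eigenvalues $1,-1$ in each of the latter.

The components of $\mathcal R_{N,n}(K)$ are therefore indexed by the multiplicities $m_1,\ldots,m_r$ of the two-dimensional representations, with $m=\sum m_i\le n$. Each component is an orbit of the centralizer $U(n)\times U(N-n)$ of the image of $\mu$, with stabilizer
\[
U(n-m)\times U(N-n-m)\times\prod_iU(m_i).
\]
It fibers over the flag variety of orthogonal decompositions $\C^n=J_1\oplus\cdots\oplus J_r\oplus J^\perp$, where $\dim J_i=m_i$ and $J=\bigoplus J_i$. The fiber is the Stiefel manifold of isometric embeddings $J\to\C^{N-n}$.

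The cohomology of the fiber is an exterior algebra on $m$ generators. Up to sign, they transgress to the classes $h_i(J)$ with $N-n-m<i\le N-n$. We have $h_i(J)=\pm c_i(J^\perp)$, which vanishes for $i>n-m$. Since $N\ge2n$, the Serre spectral sequence degenerates. Thus
\[
\dim H^*(\mathcal R_{N,n}(K);\C)=\sum_{m_1,\ldots,m_r}\binom{n}{m_1,\ldots,m_r,n-m}2^m=(1+2r)^n=p^n,
\]
and the result follows from Theorem \ref{thm: main}.
\end{proof}

\end{document}
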